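# When does the shortest path tree of a sparse random graph have a limiting degree distribution?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shortest path tree from a uniform source in the configuration model, assuming only that the degrees converge with their mean and that the edge weights are continuous. Every limit point of its degree distribution is described by a solution of one recursive distributional equation, and inherits the power-law exponent of the graph. If the support of the weights reaches 0, there is a single deterministic limit, whatever the degrees. For every other continuous weight distribution, convergence can fail. For i.i.d. degrees with an exact power law of exponent $\tau>2$, a deterministic limit exists if and only if $\tau\ge3$ or the weights reach 0. When the weights reach 0 and the degrees have infinite variance, the trees from two independent sources differ in only $o(n)$ edges.

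## 1. Introduction

Large communication networks are often mapped by recording the routes from one source to all other nodes. If routes minimize total edge weight, the measurement returns the shortest path tree. Its degrees can differ substantially from those of the network [1], so one would like to know what they converge to.

Bhamidi, Goodman, van der Hofstad and Komjáthy [8, Theorems 2.4 and 2.8] found the limit for the configuration model in two cases: continuous weights with $d^2\log d$ uniformly integrable, and exponential weights with i.i.d. power-law degrees of exponent $\tau\in(2,3)$. They asked what happens for other weights when the variance is infinite, and noted that without explosion even the form of the limit was unknown. They also asked about several sources [8, Section 2.4.6]. This paper addresses these questions.

### 1.1. Mathematical model

Vertex $v\in[n]$ has $d_v$ half-edges, and $\ell_n=\sum_v d_v$ is even. A uniform pairing of the half-edges gives the multigraph $G_n$. For i.i.d. degrees, one degree is raised by 1 if the total is odd. The edges carry i.i.d. copies of a weight $Y>0$ whose law $\mu$ has no atoms. We set
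$$a=\inf\operatorname{supp}\mu .$$
The tree $\mathcal T_n$ is the union of the a.s. unique shortest paths from a uniform source $v_s$.

### 1.2. Our contribution

The proofs in [8] start from limit theorems for the distance between two vertices. We instead center the distances at a random value, and show by a switching argument that their limit points solve a fixed-point equation. Convergence follows whenever its solution is unique up to translation. We prove uniqueness when $a=0$, and for all weights when $\mathbb P(D>x)=O(x^{-2})$, where $D$ is the limiting degree. For $a>0$ and $\tau\in(2,3)$, we show that the degree of the source affects a positive proportion of the tree.

### 1.3. Notation

We write $C_n(u,v)$ for the weighted distance, $V_n$ for a uniform vertex, and $\widehat p^{(n)}_k$ for the proportion of vertices with degree $k$ in $\mathcal T_n$. Convergence of $\widehat p^{(n)}=(\widehat p^{(n)}_k)_k$ is coordinatewise. An event holds whp if its probability tends to 1. Indexed variables such as $X_i,Y_i$ are independent copies of $X,Y$.

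### 1.4. Organization of the paper

Section 2 states and discusses the results. Section 3 identifies the limit points, Section 4 proves convergence, and Section 5 proves nonconvergence. Section 6 treats large degrees and several sources.

## 2. Main results and discussion

### 2.1. The configuration model with finite-mean degrees

We assume the following throughout. For random degrees, the limits are in probability.

**Condition 2.1.** All $d_v\ge2$, $d_{V_n}\to D$ in distribution, $\mathbb E d_{V_n}\to\mathbb ED<\infty$, and $\mathbb P(D>2)>0$.

In particular, the degrees are uniformly integrable. Define $B\ge 1$ by $\mathbb P(B=k-1)=k\mathbb P(D=k)/\mathbb ED$, and let $\nu=\mathbb EB\in(1,\infty]$. The function $h(x)=1-\mathbb E(1-x)^B$ is strictly increasing and strictly concave on $[0,1]$, with $h'(0)=\nu$.

A *profile* is the distribution function $A$ of a real random variable $X$ such that
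$$X\overset d=\min_{i\le B}(X_i+Y_i).\tag{2.1}$$
Equivalently,
$$A(t)=h(F(t)),\qquad F(t)=\mathbb EA(t-Y).\tag{2.2}$$
Both $A$ and $F$ are continuous, and translates of profiles are profiles. Given a profile, put
$$\xi_k=\min_{i\le k}(X_i+Y_i),\qquad \widehat D_k=1+\sum_{i=1}^k\mathbf 1\{X_i-Y_i>\xi_k\},\qquad \widehat D=\widehat D_D.\tag{2.3}$$
Let $v_0$ be a further uniform vertex, and let $m_n=C_n(v_s,v_0)$, or 0 if this is infinite.

**Theorem 2.2.** Every subsequence has a further subsequence along which the empirical law of
$$\big(d_v,\ C_n(v_s,v)-m_n,\ \deg_{\mathcal T_n}(v)\big),\qquad v\in[n],$$
converges in distribution to the law of $(D,\xi_D,\widehat D)$ under a random profile. Almost surely, $\widehat D$ has mean 2 under this profile.

**Theorem 2.3.** Suppose that $a=0$, or $\mathbb ED^2<\infty$, or $\mathbb P(D>x)=O(x^{-2})$. Then there is exactly one profile up to translation, and:

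(a) $\deg_{\mathcal T_n}(V_n)\to\widehat D$ in distribution;

(b) $\widehat p_k^{(n)}\to\mathbb P(\widehat D=k)$ in probability, for every $k$;

(c) $\mathbb E\deg_{\mathcal T_n}(V_n)\to\mathbb E\widehat D=2$.

### 2.2. Weights bounded away from zero

We say that $D$ has an *exact power law* with exponent $\tau$ if $\mathbb P(D=k)=ck^{-\tau}$ for some $c>0$ and all large $k$.

**Theorem 2.4.** Let $a>0$, and let $D$ have an exact power law with $\tau\in(2,3)$.

(a) If the degrees are i.i.d. copies of $D$, then no subsequence of $\widehat p^{(n)}$ converges in probability to a deterministic limit.

(b) There are deterministic degrees satisfying Condition 2.1 with this $D$ for which $\deg_{\mathcal T_n}(V_n)$ does not converge in distribution.

Theorems 2.3 and 2.4 together give two characterizations.

**Corollary 2.5.**

(a) Fix $\mu$. Each of conclusions (a) and (b) of Theorem 2.3 holds for all degree sequences satisfying Condition 2.1 if and only if $a=0$.

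(b) For i.i.d. degrees with an exact power law of exponent $\tau>2$, $\widehat p^{(n)}$ has a deterministic limit in probability if and only if $\tau\ge3$ or $a=0$.

### 2.3. Large degrees and several sources

Consider a Galton–Watson tree with offspring law $B$ and edge weights $Y$. Let $V$ be the limit, as $j\to\infty$, of the distance from the root to generation $j$. The tree is *explosive* if $\mathbb P(V<\infty)>0$. Set $p=\mathbb P(V>Y)>0$ in that case, with $Y$ independent of $V$, and set $p=1$ otherwise.

**Theorem 2.6.** For every profile, $\widehat D_k/k\to p$ in probability. If $\mathbb P(D>x)$ is regularly varying with index $1-\tau$, then
$$\mathbb P(\widehat D>x)\sim p^{\tau-1}\,\mathbb P(D>x).$$

So all limit points have the same tail asymptotics, even when there is no limit.

**Theorem 2.7.** If $a=0$ and $\mathbb ED^2=\infty$, then the shortest path trees from two independent uniform sources differ in $o_{\mathbb P}(n)$ edges.

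In this regime, any fixed number of sources together reveal only $n+o_{\mathbb P}(n)$ edges.

### 2.4. Discussion

#### 2.4.1. Special cases

When $\nu<\infty$, the profile is that of $-(\Lambda+\log W)/\lambda$, where $\Lambda$ is Gumbel and $\lambda,W$ are as in Section 4. Then (2.3) is the formula of [8, Theorem 2.4], now without the logarithmic moment or convergence of second moments. In the explosive case the profile is that of $V$. This gives the extension of [8, Theorems 2.8 and 2.9] predicted there.

#### 2.4.2. Related work

Distances for explosive weights and power-law degrees were determined in [5]. Local neighborhoods in the Malthusian and explosive regimes were studied in [12]. The explosive power-law case of Theorem 2.3 is close to these results. Without explosion, [2, 6] give the growth of distances and criteria for tightness. They do not give the differences of distances that determine the tree.

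Equations like (2.2) describe epidemic curves [7, 9] and appear in cavity calculations of graph distances [16]. Uniqueness up to translation is a classical question when $h'(0)<\infty$ [13], and in that case we quote [3]. Our uniqueness proofs concern $h'(0)=\infty$. The proof of Theorem 2.7 uses the idea of bivariate uniqueness from [4]. Section 5.2 builds on the doubly exponential growth found in [10, 15], and on paths through increasing degrees as in [2, 6].

#### 2.4.3. Open problems

For $a>0$ and degree laws outside Theorems 2.3 and 2.4, we have no criterion for convergence. In Theorem 2.4(a), we do not decide whether the averages $\mathbb E\widehat p^{(n)}_k$ converge.

## 3. Limit theorems for shortest paths

We prove the estimates of this section for deterministic degrees. They extend to random degrees by conditioning along subsequences on which Condition 2.1 holds almost surely.

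**Lemma 3.1.** The largest component has $n-o_{\mathbb P}(n)$ vertices. Moreover, for $\varepsilon\in(0,1/4)$ and fixed $j$, there is $R<\infty$ such that whp the following hold in every graph obtained from $G_n$ by deleting at most $j$ edges.

(a) If the component of $u$ has at least $\varepsilon n$ vertices, then the distances from $u$ to all but $2\varepsilon n$ vertices lie in an interval of length $R$.

(b) Every shortest path has at most $4\varepsilon n$ vertices.

*Proof.* We first show that, for some $\delta>0$, whp more than $\delta n$ edges leave every set $U$ with $\varepsilon n\le|U|\le(1-\varepsilon)n$.

Write $\ell=\ell_n$, and let $H$ be the binary entropy. A given set of $m$ half-edges, $m$ even, is paired within itself with probability
$$\binom{\ell/2}{m/2}\Big/\binom{\ell}{m}\le(\ell+1)e^{-\ell H(m/\ell)/2}.$$
Let $U$ have $\theta\ell$ half-edges, so $\theta$ is bounded away from 0 and 1. Sum over the choices of half-edges that leave $U$. For large $n$, the probability that there are at most $\delta n$ of them is at most $e^{\eta n-\ell H(\theta)/2}$, where $\eta\to0$ as $\delta\to0$. Now
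$$e^{-\ell H(\theta)/2}=\prod_{v\in U}\theta^{d_v/2}\prod_{v\notin U}(1-\theta)^{d_v/2}.$$
The sum of this over all $U$ with a given $\theta$ is at most $\prod_v(\theta^{d_v/2}+(1-\theta)^{d_v/2})$. That product is at most $e^{-cn}$, because all degrees are at least 2 and a positive proportion are at least 3. There are at most $\ell$ values of $\theta$, so the expansion claim follows. It implies the statement about the largest component.

Choose $K$ so that whp at most $\delta n/3$ edges have weight above $K$. While a weighted ball about $u$ has between $\varepsilon n$ and $(1-\varepsilon)n$ vertices, increasing its radius by $K$ increases the number of edges it spans by at least $\delta n/2$. This can happen only a bounded number of times, which proves (a).

Choose $y>0$ so that whp at most $\varepsilon n$ edges have weight below $y$. A shortest path from $u$ has at most $1+R/y+\varepsilon n$ vertices with distance in the interval from (a), and at most $2\varepsilon n$ others. This proves (b), which is trivial in components with fewer than $\varepsilon n$ vertices. ∎

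For a half-edge $x$, let $v(x)$ be its vertex, $\bar x$ its partner, and $Y_x$ the weight of its edge. Define two centered distances from $v_s$ to $v(x)$:

- $X_n(x)+m_n$ is the distance after deleting the edge $\{x,\bar x\}$;
- $X_n'(x)+m_n$ is the distance after deleting all edges at $v(\bar x)$.

Thus $X_n\le X_n'$. Let $\pi_n$ be the empirical law of $X_n(x)$ over all half-edges. If $v$ has half-edges $y_1,\dots,y_k$, put $S(v)=(X_n'(\bar y_i),Y_{y_i})_{i\le k}$. For $v\ne v_s$, decomposing paths by their last edge gives
$$C_n(v_s,v)-m_n=\min_i\big(X'_n(\bar y_i)+Y_{y_i}\big),\qquad X_n(y_j)=\min_{i\ne j}\big(X'_n(\bar y_i)+Y_{y_i}\big).\tag{3.1}$$
For $v$ connected to $v_s$, the edge of $y_i$ leads to a child of $v$ in $\mathcal T_n$ exactly when
$$X_n(\bar y_i)-Y_{y_i}>C_n(v_s,v)-m_n.\tag{3.2}$$

The rest of this section also applies to two independent sources. Then $m_n,X_n,X_n'$ have two coordinates, minima are coordinatewise, and the same weight is added to both coordinates.

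**Lemma 3.2.** Let $\mathbb P(D=k)>0$, let $\varphi$ be bounded and measurable, and put $\bar\varphi(\pi)=\int\varphi\,d(\pi\otimes\mu)^{\otimes k}$. The average of $\varphi(S(v))$ over vertices of degree $k$ is $\bar\varphi(\pi_n)+o_{\mathbb P}(1)$.

*Proof.* Choose uniform vertices $v_1,v_2$ of degree $k$, with half-edges $y_1,\dots,y_{2k}$, and uniform half-edges $z_1,\dots,z_{2k}$. Make all choices independently of each other and of the graph. We must show that
$$\mathbb E\prod_{i=1,2}\big(\varphi(S(v_i))-\bar\varphi(\pi_n)\big)\to0.\tag{3.3}$$
Whp the $4k$ chosen half-edges lie in distinct edges. Let $G^\circ$ be $G_n$ with these edges deleted.

By Lemma 3.1(b), a shortest path in $G_n$ minus boundedly many edges whp avoids any one of the chosen vertices or edges of which it is independent. This has three consequences.

1. Computing distances in $G^\circ$ instead of $G_n$ whp leaves $m_n$ unchanged, and changes $\pi_n$ by $o_{\mathbb P}(1)$ in total variation.
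2. Whp $X_n(\bar z_i)+m_n$ is the distance from $v_s$ to $v(\bar z_i)$ in $G^\circ$. Indeed, its path avoids the edge of $z_i$ by definition, and is independent of the other choices.
3. In the same way, whp $X_n'(\bar y_i)+m_n$ is the distance from $v_s$ to $v(\bar y_i)$ in $G^\circ$.

If the chosen half-edges are distinct, form $\widetilde G$ by interchanging $y_i$ and $z_i$ in the pairing for every $i$, and giving the affected edges fresh weights. Otherwise let $\widetilde G=G_n$. Given the choices, $\widetilde G$ has the law of $G_n$. So statements 1 and 3 also hold for $\widetilde G$, with the same $G^\circ$.

Hence the measures $\pi_n$ of the two graphs differ by $o_{\mathbb P}(1)$ in total variation. Also, whp the vector $(S(v_1),S(v_2))$ in $\widetilde G$ consists of the values $X_n(\bar z_i)$ computed in $G_n$, each with a fresh weight. Given $G_n$, $v_s$ and $v_0$, these pairs are i.i.d. with law $\pi_n\otimes\mu$. Evaluating (3.3) in $\widetilde G$ proves it. ∎

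*Proof of Theorem 2.2.* Regard $\pi_n$ as a measure on the compact space $[-\infty,\infty]$, and pass to a subsequence on which it converges in distribution to some $\pi$. The map $\Phi$ sending the law of $X$ to the law of the right side of (2.1) is continuous.

Average a continuous function $\varphi$ of the second identity in (3.1) over all half-edges. Lemma 3.2 and uniform integrability of the degrees give $\int\varphi\,d\pi_n-\int\varphi\,d\Phi\pi_n\to0$ in probability. Thus $\Phi\pi=\pi$ a.s.

By Lemma 3.1 and uniform integrability, the empirical law of $C_n(v_s,v(x))-m_n$ is tight in probability. The value $X_n(x)$ is at least this quantity, with equality for all but at most one half-edge at each vertex. So $\pi$ has no mass at $-\infty$, and has mass $q\le1/2$ at $+\infty$. The fixed-point equation gives $q=\mathbb Eq^B$, so $q=0$. Therefore $\pi$ defines a profile.

Lemma 3.2 also shows that
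$$\frac1{\ell_n}\sum_x\big(\arctan X_n'(x)-\arctan X_n(x)\big)\to0\quad\text{in probability}.$$
The summands are nonnegative. By tightness, for each $\delta>0$ we have $X_n'(x)-X_n(x)<\delta$ for all but $o_{\mathbb P}(n)$ half-edges.

Ties in (2.3) have probability zero, since $Y$ is positive and atomless. Replacing $X_n$ by $X'_n$ in (3.2) therefore changes the children of only $o_{\mathbb P}(n)$ vertices. After this replacement, the set of child edges at $v$ is an almost everywhere continuous function of $S(v)$. Lemma 3.2 and the continuous mapping theorem give the asserted convergence.

The mean degree of $\mathcal T_n$ over $[n]$ tends to 2 in probability. It passes to the limit because $\deg_{\mathcal T_n}(v)\le d_v$. ∎

## 4. Convergence of the degree distribution

We prove Theorem 2.3. Profiles exist by Theorem 2.2, and translation does not affect $\widehat D$. So only uniqueness remains.

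Suppose first that $\nu<\infty$, and define $\lambda$ by $\nu\mathbb Ee^{-\lambda Y}=1$. We use the following case of [3, Theorem 1.1]. Let $(T_i)$ be a nonlattice family of random weights in $(0,1)$, whose number has mean in $(1,\infty)$, with $\mathbb E\sum T_i^\lambda=1$. Then there is $W\overset d=\sum T_i^\lambda W_i$ such that the nondegenerate survival functions solving $g(x)=\mathbb E\prod g(xT_i)$ are exactly $\mathbb E\exp(-cWx^\lambda)$, $c>0$. Taking $T_i=e^{-Y_i}$ for $i\le B$, and $g(x)=1-A(\log x)$, proves uniqueness.

For the rest of this section, $\nu=\infty$.

### 4.1. A comparison principle

Take $0<y_1<y_2$ with $\mu_0=\mu([y_1,y_2])>0$. Since $h'(0)=\infty$, for each $K\ge1$ there is $\delta_K>0$ such that every profile satisfies
$$A(t+y_2)\ge h(\mu_0A(t))\ge\min\{KA(t),\delta_K\}.\tag{4.1}$$
Iterating shows that $A(t)=o(e^t)$ as $t\to-\infty$.

**Lemma 4.1.** Let $A,\widetilde A$ be profiles. Suppose that $0<A(t_n)\to0$, that $c_n\to c\in[-\infty,\infty]$, and that
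$$A(t)\le\widetilde A(t+c_n)\quad\text{for }t\in[t_n-2y_2,t_n].$$
Then $A(t)\le\widetilde A(t+c)$ for all $t$.

*Proof.* Fix $\eta\in(0,1/2)$ and $T$ with $A(T)>0$, so that $t_n<T$ for large $n$. Put
$$\theta(t)=1-2\eta+\eta e^{-(t-t_n+y_1)_+},\qquad \varepsilon_n=A(t_n-2y_2),\qquad\kappa=\mu_0\eta(1-e^{-y_1}).$$
We claim that for large $n$ and all $t\in[t_n,T]$,
$$\mu_0\big(\theta(t-y_1)-\theta(t)\big)A(t-y_2)=\kappa e^{t_n-t}A(t-y_2)\ge\varepsilon_n.\tag{4.2}$$
Take $K=e^{y_2}/\kappa$ and $j=\lfloor(t-t_n)/y_2\rfloor$. By (4.1), $A(t-y_2)\ge\min\{K^{j+1}\varepsilon_n,\delta_K\}$. The first term suffices for (4.2) by the choice of $K$. The second suffices because $A(t_n)e^{-t_n}\to0$.

The inequality $\widetilde A(t+c_n)>\theta(t)A(t)$ holds at $t_n$. Suppose it first fails at $t\le T$. Then $\widetilde A(s+c_n)\ge\theta(s)A(s)-\varepsilon_n$ for every $s\le t$. Since $\theta$ is nonincreasing, (4.2) gives
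$$\widetilde F(t+c_n)\ge\mathbb E[\theta(t-Y)A(t-Y)]-\varepsilon_n\ge\theta(t)F(t).$$
By strict concavity, $\widetilde A(t+c_n)\ge h(\theta(t)F(t))>\theta(t)A(t)$, a contradiction.

Thus $\widetilde A(T+c_n)\ge(1-2\eta)A(T)$. Let $n\to\infty$ and then $\eta\to0$. ∎

To prove that $A$ and $\widetilde A$ are translates, it now suffices to do the following. For each $\delta>0$, find $y_1,y_2$ and sequences $t_n,\tilde t_n$ such that $A(t_n)$ and $\widetilde A(\tilde t_n)$ are positive and tend to 0, and
$$A(t_n-x)\le\widetilde A(\tilde t_n-x+\delta),\qquad \widetilde A(\tilde t_n-x)\le A(t_n-x+\delta)\qquad(0\le x\le2y_2).\tag{4.3}$$
Indeed, let $c$ be a limit point of $\tilde t_n-t_n$. Lemma 4.1, applied in both directions, shows that $c$ is finite and that $\widetilde A(t+c-\delta)\le A(t)\le\widetilde A(t+c+\delta)$ for all $t$. These inequalities keep $c$ bounded as $\delta\to0$, so $A$ is a translate of $\widetilde A$.

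If $a=0$, take $y_2\le\delta/2$ and $A(t_n)=\widetilde A(\tilde t_n)=1/n$. Monotonicity gives (4.3). This proves Theorem 2.3 for $a=0$.

### 4.2. The boundary case $\tau=3$

Assume now that $a>0$ and $\mathbb P(D>x)=O(x^{-2})$. When $a>0$, every profile is positive everywhere, because $A(t)\le h(A(t-a))$. Let $Y^\lambda$ have the tilted law $e^{-\lambda y}\mu(dy)/\mathbb Ee^{-\lambda Y}$.

**Lemma 4.2.** For $\delta\in(0,1)$, there are $q>0$ and arbitrarily large $\lambda$ such that the random walk with steps $Y^\lambda$ visits each interval of length $\delta$ in $[\lambda^4,\infty)$ with probability at least $q$.

*Proof.* Fix a small $\eta>0$. Let $Z^\lambda$ be $Y^\lambda$ conditioned to be at most $a+\eta$, and let $\sigma_\lambda^2$ be its variance. The function
$$\Psi(\lambda)=-\log\mathbb E[e^{-\lambda(Y-a)};Y\le a+\eta]$$
satisfies $\Psi'\to0$ and $\Psi''=-\sigma_\lambda^2$. It is unbounded because $\mu$ has no atom at $a$. Hence $\sigma^2_\lambda\ge\lambda^{-3}$ for arbitrarily large $\lambda$.

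For such $\lambda$, put $N=\lceil\sigma_\lambda^{-2}\rceil$ and $m=N\mathbb EZ^\lambda=O(\lambda^3)$. The probability that one of the first $N$ steps exceeds $a+\eta$ is $O(Ne^{-\lambda\eta/2})=o(1)$. A sum of $N$ copies of $Z^\lambda$ has variance in $[1,2]$ and Berry–Esseen error $O(\eta)$. So, if $\eta$ is small enough, there is $q>0$ such that the sum of $N$ steps lies in each interval of length $\delta$ inside $[m,m+2a+1]$ with probability at least $2q$.

All steps are at least $a$. The walk therefore jumps over a given interval of length $2a$ in $[0,\infty)$ with probability at most $\sum_{j\ge2}\mathbb P(Y^\lambda>ja)=o(1)$. For $z\ge\lambda^4$, it visits $[z-m-2a,z-m]$ with probability at least $1/2$. From there, $N$ further steps take it into $[z,z+\delta]$ with probability at least $2q$. ∎

*Completion of the proof of Theorem 2.3.* The function
$$L(x)=h(x)/x=\sum_{k\ge0}\mathbb P(B>k)(1-x)^k$$
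decreases from $\infty$ to 1. Since $\mathbb P(B>k)=O(1/k)$, it satisfies $|L'(x)|\le C/x$.

Fix $\delta$ and $R$, and take a large $\lambda$ from Lemma 4.2. Define $\varepsilon$ by
$$L(\varepsilon)=L_0:=1/\mathbb Ee^{-\lambda Y}\ge e^{a\lambda}.$$
Given a profile, choose $t_*$ with $F(t_*)=\varepsilon$. Put $\phi(t)=e^{-\lambda t}A(t)$ and $M(t)=\sup_{s\le t}\phi(s)$. Equation (2.2) becomes
$$\phi(t)=\frac{L(F(t))}{L_0}\,\mathbb E\phi(t-Y^\lambda).\tag{4.4}$$

For $t\le t_*$ the prefactor is at least 1, so $\phi$ evaluated along the downward walk is a supermartingale. Also $\phi\ge e^{-\lambda\delta}\phi(s)$ on $[s,s+\delta]$. Optional stopping and Lemma 4.2 give
$$\phi(t)\ge qe^{-\lambda\delta}M(t-\lambda^4-\delta),\qquad t\le t_*.\tag{4.5}$$
In particular, $M$ is finite.

Put $F_j=F(t_*-ja)$ and $L_j=L(F_j)$. From $F_j\le h(F_{j+1})=L_{j+1}F_{j+1}$ we obtain $L_{j+1}-L_j\le C\log L_{j+1}$. For large $L_0$, induction gives $L_j\le L_0+Cj\log(4L_0)$ for $j\le J:=\lfloor L_0^{1/3}\rfloor$. By (4.4),
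$$M(t_*)\le M(t_*-Ja)\prod_{j=1}^J\frac{L_j}{L_0}\le2M(t_*-Ja).$$
For large $\lambda$ we have $Ja\ge\lambda^4+\delta+R$. Then (4.5) yields $\phi\ge(q/2)e^{-\lambda\delta}M(t_*)$ on $[t_*-R,t_*]$. Therefore
$$e^{-\lambda(x+2\delta)}\le\frac{A(t_*-x)}{h(\varepsilon)}\le e^{-\lambda(x-2\delta)},\qquad0\le x\le R.$$
The same bounds hold for a second profile $\widetilde A$, with the same $\lambda$ and $\varepsilon$ and its own $\tilde t_*$. Take $R=2y_2+4\delta$, and let $\lambda\to\infty$. We obtain (4.3), with $4\delta$ in place of $\delta$, at the points $t_*-4\delta$ and $\tilde t_*-4\delta$. ∎

## 5. Failure of convergence

Throughout this section the hypotheses of Theorem 2.4 hold, and $\alpha=\tau-2\in(0,1)$. We show first that the degree distribution determines the profile, and then that the profile does not converge.

### 5.1. Recovering the profile from the degrees

**Proposition 5.1.** Two profiles that give the same law of $\widehat D$ are translates.

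*Proof.* The support of $X$ is unbounded below. By (2.2), it is stable under adding points of $\operatorname{supp}\mu$. Finite sums of such points are asymptotically dense at infinity, since $\mu$ is nonlattice [14, Section V.4a]. So $X$ has full support, and $F$ is a homeomorphism from $\mathbb R$ onto $(0,1)$.

*Step 1: the generating function.* Let $f(z)=\mathbb Ez^D$ and $\omega(u)=\mathbb P(X-Y>F^{-1}(u))$. The function $\omega$ decreases continuously from 1 to 0, and $\omega(u)\le1-u$. Condition on the minimizing index in (2.3) and on $u=F(\xi_D)$. For $s\in(0,1)$, this gives
$$\mathbb E(1-s)^{\widehat D-1}=\int_0^1f'(1-u-s\omega(u))\,du=1-s\iint_{0<w<\omega(u)}f''(1-u-sw)\,dw\,du.$$
With $\rho=u/w$, the region becomes $0<w<R(\rho)$, where $R$ is continuous and $R(\rho)\le1/(1+\rho)$. Two profiles with the same law of $\widehat D$ thus satisfy
$$\int_0^\infty\int_{\widetilde R(\rho)}^{R(\rho)}f''\big(1-w(\rho+s)\big)\,w\,dw\,d\rho=0,\qquad0<s<1.\tag{5.1}$$

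*Step 2: $R=\widetilde R$.* We have
$$k(k-1)k^{-\tau}=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-kt}t^{\alpha-1}(1-t/\alpha)\,dt.$$
Summing over $k$ and substituting $t=\log(1+y)$ gives, for some polynomial $P$,
$$f''(1-x)=P(x)+\int_0^\infty\frac{j(y)}{x+y}\,dy,\qquad j(y)=\frac{c}{\Gamma(\alpha)}e^{-2t}t^{\alpha-1}(1-t/\alpha).$$
Here $j$ is integrable, and $j(y)=y^{\alpha-1}\kappa(y)$ with $\kappa$ smooth on $[0,\infty)$ and $\kappa(0)>0$.

Substitute $y=w(r-\rho)$. The left side of (5.1) becomes a polynomial in $s$ plus $\int_0^\infty m(r)(s+r)^{-1}dr$, where
$$m(r)=\int_0^r(r-\rho)^{\alpha-1}K(r,\rho)\,d\rho,\qquad K(r,\rho)=\int_{\widetilde R(\rho)}^{R(\rho)}w^\alpha\kappa(w(r-\rho))\,dw.$$
Fubini's theorem applies, since the absolute integral is at most $\|j\|_1\int_0^\infty(1+\rho)^{-1}(s+\rho)^{-1}d\rho$.

The Stieltjes transform of $m$ is analytic for $s>0$ and vanishes at infinity. So the polynomial and the transform are both zero, and $m=0$ almost everywhere. Convolving $m$ with $r^{-\alpha}$ gives
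$$\int_0^x\int_0^1\theta^{\alpha-1}(1-\theta)^{-\alpha}K(\rho+\theta(x-\rho),\rho)\,d\theta\,d\rho=0.$$
On bounded sets, $|\partial_rK(r,\rho)|\le C|K(\rho,\rho)|$. Differentiating in $x$ therefore gives
$$|K(x,x)|\le C\int_0^x|K(\rho,\rho)|\,d\rho.$$
Gronwall's inequality shows that $K(x,x)=0$. Hence $R=\widetilde R$ and $\omega=\widetilde\omega$.

*Step 3: rigidity.* Let $\sigma=\widetilde F^{-1}\circ F$ and $\Delta(t)=\sigma(t)-t$. By (2.2), $\sigma(X)$ has distribution function $\widetilde A$. The definition of $\sigma$ and the identity $\omega=\widetilde\omega$ give, for both signs,
$$\mathbb P(X\pm Y\le t)=\mathbb P(\sigma(X)\pm Y\le\sigma(t)).$$
Let $H$ be the distribution function of $Y$ multiplied by an independent fair sign. Put
$$\Xi(t,t')=H(\sigma(t)-\sigma(t'))-H(t-t').$$
This function is antisymmetric, and $\mathbb E\,\Xi(t,X)=0$ for every $t$. Consequently,
$$\mathbb E\big[\Xi(X_1,X_2)\big(\arctan\Delta(X_1)-\arctan\Delta(X_2)\big)\big]=0.$$
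The integrand is continuous and nonnegative, so by full support it vanishes everywhere. Since $\Xi(t,t')=0$ whenever $\Delta(t)=\Delta(t')$, we get $\Xi\equiv0$.

For $\mu$-almost every $y$, the function $H$ takes the value $H(y)$ only at $y$. For each such $y$, $\sigma(t+y)-\sigma(t)=y$ for all $t$. So the continuous function $\Delta$ has uncountably many periods, and is constant. ∎

Take $K,K'$ in the support of $D$, and independent uniform vertices $v,v'$ of these degrees. Define
$$q_n(K,K')=\mathbb P\big(C_n(v_s,v)-C_n(v_s,v')>a/2\ \big|\ \text{weighted graph},\,v_s\big).$$

**Corollary 5.2.** If $\widehat p^{(n)}$ converges in probability to a deterministic limit along a subsequence, then so does $q_n(K,K')$.

*Proof.* By Proposition 5.1, all limiting profiles in Theorem 2.2 are a.s. translates of one fixed profile. The limit is $\mathbb P(\xi_K-\xi'_{K'}>a/2)$, where the two variables are independent and continuous. ∎

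### 5.2. Growth from a vertex of large degree

The point of the next lemma is that the time $T$ does not depend on the degree parameter $b$.

**Lemma 5.3.** Fix $C\ge1$ and $\beta,\delta\in(0,1/4)$. There are $z_0$ and numbers $T=T(k,z)$ with the following property. Let $z\ge z_0$, $k\ge1$, $b\in[1/2,3/2]$ and $N=\exp(\alpha^{-k}z)$. Consider a Galton–Watson tree with edge weights $Y$, whose root has $\lceil e^{bz}\rceil$ children and whose offspring law satisfies
$$\mathbb P(B'>x)\le Cx^{-\alpha}\quad(x\ge1),\qquad\mathbb P(B'\ge x)\ge C^{-1}x^{-\alpha}\quad(1\le x\le N^b).\tag{5.2}$$
Let $Z_j$ be the total number of children of generation $j$. With probability at least $1-\delta$:

(i) $Z_j\le N^{(b+\beta)\alpha^{k-j}}$ for $0\le j\le k$;

(ii) every vertex of generation $k$ is at distance at least $T$ from the root;

(iii) some vertex of generation $k$ at distance at most $T+\delta$ has at least $N^{b-\beta}$ children.

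*Proof.* Represent the weights as $a+\psi(E)$, where $E$ is standard exponential and $\psi$ is nonincreasing with limit 0. Define
$$T=ak+\inf\Big\{\sum_{j=0}^{k-1}\psi(e_j):\ e_j>0,\ \sum_{j=0}^{k-1}\alpha^je_j\le5z\Big\},\qquad w_j=(j+1)\sqrt z.$$

(i) By (5.2), $\mathbb E\min(B',y)\le C'y^{1-\alpha}$ for $y\ge1$. Hence $\mathbb P(Z_{j+1}>y\mid Z_j)\le C'Z_jy^{-\alpha}$. Outside an event of probability at most $C'\sum_je^{-w_j}$, we have $\alpha\log Z_{j+1}\le\log Z_j+w_j$ for all $j$. Then $\alpha^j\log Z_j\le bz+O(\sqrt z)$.

(ii) In a tree whose root also has offspring $B'$, let $\Sigma$ be the supremum of $\sum_{j\ge0}\alpha^jE_j$ over finite descending paths from the root. We claim that, for a large constant $C_1$,
$$\mathbb P(\Sigma>x)\le C_1e^{-\alpha x/2}\qquad(x\in\mathbb R).$$
Use induction on the maximal path length and the recursion $\Sigma=\max_{i\le B'}(E_i+\alpha\Sigma_i)$. The bound implies $\mathbb P(E+\alpha\Sigma>x)\le2C_1e^{-x/2}$. Since $1-\mathbb E(1-u)^{B'}\le C'u^\alpha$, the induction closes once $C'(2C_1)^\alpha\le C_1$.

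Our root has at most $e^{2z}$ children. So, except with probability at most $2C_1e^{-z/2}$, every path from it satisfies $\sum\alpha^jE_j\le5z$. This gives (ii).

(iii) Take a sequence within $\delta/2$ of the infimum, and fix $m$ with $5\alpha^m\le\beta/4$. Insert $m$ terms equal to $\beta z/(4m)$ at its beginning, and keep the first $k$ terms. For large $z$, uniformly in $k$, the new sequence satisfies
$$\sum_{j<k}\alpha^je_j\le\beta z/2,\qquad ak+\sum_{j<k}\psi(e_j)\le T+\delta.$$
Set $N_0=e^{bz}$ and $\alpha\log N_{j+1}=\log N_j-e_j-w_j$. For large $z$ and $j\le k$, we have $(b-\beta)z\le\alpha^j\log N_j\le bz$.

Consider a vertex with at least $N_j$ children. Except with probability at most $\exp(-e^{w_j}/C)$, one of them has edge variable $E\ge e_j$ and at least $N_{j+1}$ children of its own. Following such children for $k$ steps proves (iii). ∎

Fix $\varepsilon>0$ so small that, with $\gamma=1/2+2\varepsilon$,
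$$(1+\alpha)\gamma<1,\qquad\alpha(1+2\varepsilon)<1-3\varepsilon.$$
We apply the lemma with
$$\beta=\varepsilon/4,\qquad\delta=\min\{a/10,1/100\},\qquad b_+=1+\varepsilon,\qquad b_-=1-2\varepsilon.$$
Put $K_\pm=\lceil e^{b_\pm z}\rceil$. We take $z_0$ large enough that $\mathbb P(D=K_\pm)>0$.

*Proof of Theorem 2.4(a).* The ratio $\#\{v:d_v\ge x\}/(n\mathbb P(D\ge x))$ is a nonnegative martingale in the integer $x$. With probability at least $0.9$, it never exceeds 10. By Chernoff's bound, whp it is at least $1/2$ for all $x\le n^\gamma+2$.

So there is an event $\mathcal G_n$, depending only on the degrees and of probability at least $1/2$, on which the following hold for a fixed $C$:

- the empirical forward-degree law satisfies (5.2), with the lower bound valid up to $n^\gamma$;
- some vertex has degree at least $n^\gamma$;
- $\ell_n\le Cn$.

The parity correction affects only $C$. Condition on degrees in $\mathcal G_n$. Choose $k=O(\log\log n)$ and $z\in[z_0,z_0/\alpha)$ with $N=\sqrt n$.

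Let $u\ne v$ have degrees in $\{K_+,K_-\}$. We claim that, with probability at least $1-2\delta-o(1)$,
$$0\le C_n(u,v)-2T-\iota a\le4\delta,\qquad\iota=\begin{cases}1,&d_u=d_v=K_+,\\2,&\text{otherwise}.\end{cases}\tag{5.3}$$

Explore $k$ generations from both vertices, drawing half-edges with replacement. This agrees with two independent Galton–Watson trees until a draw hits a vertex already found. Under (i), there are $O(kn^{\alpha\gamma})$ draws and $O(kn^\gamma)$ half-edges at found vertices. So the coupling error is $O(k^2n^{(1+\alpha)\gamma-1})=o(1)$. The remaining half-edges are paired uniformly and have fresh weights.

Consider two disjoint sets of unpaired half-edges, of sizes $m$ and $m'$. By the first moment method, whp no edge joins them if $mm'=o(n)$. By the second moment method, whp an edge of weight below $a+\delta$ joins them if $mm'/n\to\infty$.

By (ii), a path from $u$ to $v$ costs at least $T$ in each tree, and it uses at least one further edge. If $\iota=2$, the product of the two values of $Z_k$ is at most $n^{1-\varepsilon/4}$, so whp it needs at least two further edges. This proves the lower bound.

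If $\iota=1$, the numbers of unpaired half-edges at the two vertices from (iii) have product at least $n^{1+3\varepsilon/4}$. These vertices are whp joined by an edge of weight below $a+\delta$. If $\iota=2$, each has at least $n^{1/2-9\varepsilon/8}$ unpaired half-edges. Each is then whp joined by such an edge to a fixed vertex of degree at least $n^\gamma$, which is unexplored by (i). This proves (5.3).

Suppose now that $\widehat p^{(n)}$ has a deterministic limit along a subsequence. Since $z$ is bounded, we may pass to a further subsequence on which $K_\pm$ are constant. By Corollary 5.2, $q_n(K_-,K_+)$ tends in probability to a constant.

By (5.3), its conditional mean is at least $0.9$ on $\mathcal G_n\cap\{d_{v_s}=K_+\}$, and at most $0.1$ on $\mathcal G_n\cap\{d_{v_s}=K_-\}$, for large $n$. Both events have probability bounded away from 0. This is a contradiction. ∎

*Proof of Theorem 2.4(b).* Start from deterministic degrees satisfying Condition 2.1. For fixed $\eta\in(0,1)$, raise one degree so that this vertex, the hub, holds a proportion $\eta+o(1)$ of all half-edges.

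Explore the neighborhoods of finitely many uniform vertices, stopping at the hub. They converge to independent Galton–Watson trees with root degree $D$ and offspring $B$, in which each edge is independently marked with probability $\eta$ as leading to the hub. Each tree a.s. contains a marked edge. Since $a>0$, the distances between these vertices along paths that avoid the hub diverge in probability.

Hence, whp, the shortest paths from $v_s$ to a uniform vertex and to its neighbors pass through the hub. The tree degrees of two uniform vertices are therefore asymptotically independent. So $\widehat p^{(n)}$ tends in probability to a deterministic sequence $p^\eta$. Also,
$$\mathbb Eq_n(K_-,K_+)\to Q(\eta):=\mathbb P(\zeta_--\zeta_+>a/2).$$
Here $\zeta_\pm$ are independent, and $\zeta_\pm$ is the least weight of a path ending in a marked edge, from a root with $K_\pm$ children.

Apply Lemma 5.3 with $B'=B$ and $z$ fixed, and let $k\to\infty$. On the event of the lemma, the following hold with probability tending to 1.

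- If $\eta=N^{-1}$, then (i) and (ii) give $\zeta_-\ge T+2a$, and (iii) gives $\zeta_+\le T+a+2\delta$.
- If $\eta=N^{-(1-3\varepsilon)}$, then (i) and (ii) give $\zeta_+\ge T+a$, and (iii) gives $\zeta_-\le T+a+2\delta$.

So there are $\eta_j\to0$ for which $Q(\eta_j)$ is alternately at least $0.9$ and at most $0.1$.

Use $\eta=\eta_{j(n)}$, where $j(n)$ increases through the integers so slowly that Condition 2.1 holds with limit $D$ and both approximations above remain valid. If $\deg_{\mathcal T_n}(V_n)$ converged in distribution, then $p^{\eta_{j(n)}}$ would converge. So $\widehat p^{(n)}$ would have a deterministic limit. By Corollary 5.2, $Q(\eta_j)$ would converge, a contradiction. ∎

## 6. Degree asymptotics and several sources

*Proof of Theorem 2.6.* Suppose a profile has support bounded below, and translate it so that $X\ge0$. Iterating (2.1) shows that $X$ stochastically dominates $V$, so the tree is explosive. Thus, without explosion, $\xi_k\to-\infty$ a.s. The law of large numbers then gives $\widehat D_k/k\to1$.

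Suppose the tree is explosive. Then $a=0$. The number $q=\mathbb P(V=\infty)<1$ satisfies $q=\mathbb Eq^B$, so $q=0$. Thus $V$ defines a profile, and by Theorem 2.3 we may take $X=V$.

The essential infimum $v_*$ of $V$ is 0. Indeed, decomposing at generation $j$ and letting $j\to\infty$ gives $V\ge V+v_*$. Hence $\xi_k\downarrow0$ a.s., and the law of large numbers gives $\widehat D_k/k\to\mathbb P(V>Y)$.

Finally, $\widehat D\le D$. So for every $\varepsilon\in(0,p)$, up to errors $o(\mathbb P(D>x))$,
$$\mathbb P\big(D>x/(p-\varepsilon)\big)\le\mathbb P(\widehat D>x)\le\mathbb P\big(D>x/(p+\varepsilon)\big).$$
Regular variation completes the proof. ∎

*Proof of Theorem 2.7.* Apply Section 3 with two sources. Any limit of $\pi_n$ is a.s. the law of a real pair $(X,X')$ that solves (2.1) coordinatewise, with common $B$ and $Y_i$. By Theorem 2.3, after translating $X'$ both coordinates have the same profile $A$.

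The variable $\min(X,X')$ also solves (2.1). Its distribution function is therefore $A(t+b)$ for some $b$, and
$$A(t)\le A(t+b)\le2A(t)\quad\text{for all }t.$$
If $b>0$, this contradicts (4.1) with $y_2\le b$ and $K=3$, at a point where $A(t)$ is small and positive. So $b=0$. Thus $\min(X,X')$ has the same law as both $X$ and $X'$, which forces $X=X'$ a.s.

As in the proof of Theorem 2.2, it follows that all but $o_{\mathbb P}(n)$ vertices have the same child edges in the two trees. By uniform integrability, the remaining vertices meet $o_{\mathbb P}(n)$ edges. ∎
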